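\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
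\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title[Witt operations and NC-smooth thickenings]{Witt operations on the cohomology of
NC-manifolds and NC-smooth thickenings of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an NC-smooth thickening of a complex manifold, in the sense of Kapranov, makes the
positive Witt algebra act on its Hodge cohomology ring by derivations. For a compact manifold
these operations determine the Pontryagin classes, by an analog of Wu's formula. This gives
topological obstructions to NC-smooth thickenings. For example, if a compact K\"ahler $n$-fold
with $b_4=1$ has a thickening, then its Pontryagin class has the form $(1+\xi^2)^{n+1}$.
We use the operations to solve the existence problem for all rational homogeneous varieties:
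$G/P$ has an NC-smooth thickening if and only if it is a product of flag varieties of type $A$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background.}
An NC-smooth thickening of a smooth variety $X$, introduced by Kapranov \cite{K1}, is a sheaf of
associative algebras with abelianization $\OO_X$ which is complete for the commutator filtration
and is modeled at every point on noncommutative power series. Kapranov constructed such
thickenings for affine varieties and for varieties of flags in a vector space. Polishchuk and Tu
\cite{PT} developed the analytic theory and described all thickenings by Fedosov type connections.
They constructed thickenings of varieties with a torsion free connection, and of K\"ahler
manifolds of constant holomorphic sectional curvature.

The basic problem of the subject is to decide which varieties have a thickening (see the
introduction to \cite{DP}). Kapranov's obstruction theory begins by asking for a class in
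$H^1(X,T\ot\Om^2)$ that solves a quadratic equation in $H^2(X,T\ot(\Om^1)^{\ot 3})$. These groups
are seldom computable, and they jump in families. In this paper we show that a thickening imposes
strong conditions on the cohomology ring of $X$ and its characteristic classes.

\subsection{Summary of main results I: cohomology operations.}
For a complex manifold $X$ we write $H^{p,q}=H^q(X,\Om^p)$ and $s_k=k!\ch_k(T)\in H^{k,k}$.

\begin{thm}\label{witt-thm}
Let $X$ be a complex manifold of dimension $n$ with an NC-smooth thickening. For $k\ge0$ there
are derivations $D_k$ of the ring $\bigoplus H^{p,q}$, of bidegree $(k,k)$, and classes
$v_k\in H^{k,k}$, such that $D_0$ is multiplication by $p$ on $H^{p,q}$, and
\begin{itemize}
\item[(1.)] $[D_k,D_l]=(l-k)D_{k+l}$, and $D_1^ku=k!\,D_ku$ for $u\in H^{1,q}$;
\item[(2.)] $D_k\alpha=v_k\alpha$ for all $\alpha\in H^{n-k,q}$;
\item[(3.)] $s_2=3D_1v_1-2v_2$, and for $k\ge2$
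\begin{equation}\label{rec-eq}
k(k-1)\,s_{k+2}=\bigl((4k+2)D_2-3D_1^2\bigr)s_k;
\end{equation}
\item[(4.)] if a vector bundle $E$ extends to a locally free module over the thickening, then
$(k+1)!\ch_{k+1}(E)=(\pm1)^kD_kc_1(E)$, where the sign depends only on whether the module is left
or right.
\end{itemize}
\end{thm}

If $X$ is compact, then by Serre duality (2.) determines the classes $v_k$, in the same way as the
Steenrod squares determine the Wu classes. By (3.), all the Pontryagin classes of $X$ are then
determined by the cohomology ring with its Witt action. By (4.), the Chern character of an
extendable bundle depends only on its rank and its first Chern class, as it would on a curve.
This extends to arbitrary thickenings the vanishing of $\ch_{\ge2}(E)$ proved in
\cite[Sec.\ 3.3]{PT} for the standard first order thickening.

Operators with properties (1.) and (2.) are known on certain moduli spaces, where they are defined
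by formulas on tautological classes. There (2.) takes the form of the Virasoro constraints of
\cite{MOOP}, \cite{BLM}, \cite{Bojko}. Lim and Moreira \cite{LM} deduced from these constraints a
Witt action on the cohomology of smooth framed quiver moduli spaces, including Grassmannians. In
Theorem \ref{witt-thm} there is no moduli problem and no tautological class. We start instead from
Kapranov's observation (\cite[Sec.\ 4.5]{K1}, \cite[Thm.\ 4.7.3]{K2}) that a thickening makes
$T[-1]$ an associative algebra. The operation $D_k$ is the derivative along the vector field
$x\mapsto x^{k+1}$ on this algebra, and (2.) is an integration by parts of the kind familiar from
matrix models.

\subsection{Summary of main results II: the existence problem.}
The next result says that a manifold with $b_4=1$ can have a thickening only if its Pontryagin
class has the same shape as in the constant curvature examples of \cite{PT}.

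\begin{thm}\label{pont-thm}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge 3$ with $b_4(X)=1$. If $X$ has an
NC-smooth thickening, then its total Pontryagin class is
\begin{equation}\label{pont-eq}
p(X)=(1+\xi^2)^{n+1}\quad\text{for some }\xi\in H^2(X,\C).
\end{equation}
\end{thm}

\begin{cor}\label{top-cor}
A compact K\"ahler manifold has no NC-smooth thickening if it is homeomorphic to one of the
following:
\begin{itemize}
\item[(1.)] a nonlinear smooth complete intersection of dimension $\ge5$ in a projective space;
\item[(2.)] a nonlinear smooth subvariety of $\P^{n+c}$ of dimension $n\ge 2c+4$;
\item[(3.)] a compact manifold uniformized by the bounded symmetric domain of
$Sp(2g,\mathbb R)$ with $g\ge5$, of $SO^*(2m)$ with $m\ge6$, or of type $E_6$ or $E_7$.
\end{itemize}
\end{cor}

Our main application is that Kapranov's examples and their products exhaust the rational
homogeneous varieties with a thickening.

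\begin{thm}\label{flag-thm}
A rational homogeneous variety $G/P$ has an NC-smooth thickening, algebraic or analytic, if and
only if it is isomorphic to a product of varieties of partial flags in vector spaces.
\end{thm}

We do not obtain a criterion for arbitrary varieties. The conditions of Theorem \ref{witt-thm} are
necessary but not sufficient: the quadric threefold satisfies (1.)--(3.) and has no thickening.
In the proof of Theorem \ref{flag-thm}, only this quadric and the full flag variety of $Sp_4$
require more than the cohomology ring.

Section \ref{op-sec} constructs the operations and proves Theorem \ref{witt-thm}. Section
\ref{pont-sec} contains the proof of Theorem \ref{pont-thm} and of the first two parts of
Corollary \ref{top-cor}. In Section \ref{flag-sec} we study derivations of $H^*(G/P)$, and prove
Theorem \ref{flag-thm} and the last part of the corollary.

\medskip
\noindent{\it Conventions.} The ground field is $\C$, and manifolds are connected. An algebraic
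thickening has an analytification \cite[Sec.\ 5.2]{PT}, so all obstructions are proved in the
analytic setting.

\section{Witt operations from NC-smooth thickenings}\label{op-sec}

\subsection{Polynomial functions on the shifted tangent bundle}
We work in the derived category of $\OO_X$-modules, which is symmetric monoidal. The object
$\fa=T[-1]$ is dualizable, and $\Sym^p\fa=\bigwedge^pT[-p]$. A {\it polynomial map of degree $p$}
from $\fa$ to an object $V$ is a morphism $\Sym^p\fa\to V$. Since
\[H^{p,q}=\Hom(\Sym^p\fa,\OO[q-p]),\]
the Hodge cohomology ring is the ring of polynomial functions on $\fa$.

We write morphisms as formulas in variables $x,y,\dots$, as if $\fa$ were a vector space.
A multilinear formula stands for a composition of given morphisms and permutations of tensor
factors. A repeated variable means symmetrization, and $\Tr$ is the categorical trace. All Koszul
signs are absorbed in the symmetry constraint, so the formal identities of multilinear algebra
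hold as usual. What distinguishes $\fa$ from a vector space is that
\[\Tr(\id_\fa)=-n,\qquad \Sym^{n+1}\fa=0.\]

For a polynomial map $f$ of degree $p$ put $df_x(y)=p\,f(y,x,\dots,x)$. A {\it vector field} is a
polynomial map $\nu$ from $\fa$ to $\fa$. We set $\pa_\nu f=df_x(\nu(x))$ and
$\dv\nu=\Tr(d\nu_x)$. Then $\pa_\nu$ is a derivation of $\bigoplus H^{p,q}$, and
\begin{equation}\label{calc-eq}
[\pa_\nu,\pa_\mu]=\pa_{\pa_\nu\mu-\pa_\mu\nu},\qquad
\dv(\alpha\nu)=\pa_\nu\alpha+\alpha\dv\nu\quad(\alpha\in H^{p,q}).
\end{equation}

The Atiyah class of a vector bundle $E$ is a morphism $\at_E:\fa\ot E\to E$. We normalize it so
that $k!\ch_k(E)=\Tr(\at_E(x)^k)$ (see \cite{Atiyah}). For $E=T$ it gives a Lie bracket on $\fa$
\cite{K2}. Because of the shift,
\begin{equation}\label{sk-eq}
s_k=-\Tr(\ad(x)^k).
\end{equation}

\subsection{Associative structures}

\begin{defi}
An {\it associative structure} on $X$ is an associative product $\fa\ot\fa\to\fa$ such that
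$xy-yx=[x,y]$.
\end{defi}

The first assertion below is due to Kapranov. We deduce it, together with its analog for modules,
from \cite{PT}.

\begin{prop}\label{assoc-prop}
An NC-smooth thickening of $X$ gives an associative structure. If a vector bundle $E$ extends to
the thickening, then $\pm\at_E$ makes $E$ a left or right module over the algebra $\fa$.
\end{prop}

\Pf. Let $\Lambda$ be the $C^\infty$ de Rham algebra. By \cite[Sec.\ 5.4]{PT}, the thickening is
the $0$th cohomology of a square zero derivation $\DD=\DD^{1,0}+\DD^{0,1}$ of
$\mathcal A=\Lambda\ot\hat T(\Om^{1,0})$ extending the de Rham differential. On generators it has
the form
\[\DD^{1,0}=\tau+\nabla+E_2+E_3+\dots,\qquad \DD^{0,1}=\dbar+F_2+F_3+\dots.\]
Here $\tau(1\ot\alpha)=\alpha\ot1$, the operator $\nabla$ is a $(1,0)$-connection, and $E_k$, $F_k$
are $C^\infty$-linear with values in tensors of degree $k$.

The equation $(\DD^{0,1})^2=0$ says that the duals of the $F_k$ form an $A_\infty$-structure on the
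Dolbeault complex of $T[-1]$. Hence $F_2$ gives an associative product on $\fa$. The part of the
equation $[\DD^{1,0},\DD^{0,1}]=0$ that preserves the tensor degree is $[\dbar,\nabla]=-\tau F_2$
on generators. The left side represents the Atiyah class. On the right, $\tau F_2$ is the sum of
$F_2$ and its transpose, which after the shift is the commutator of the product. Rescaling the
product by a universal constant, we get an associative structure.

Let $\widetilde E$ be a locally free right module extending $E$ (the left case is the same). Tensor
it with $\mathcal A$ over the thickening, and choose a $C^\infty$ identification of the result with
$E\ot\mathcal A$ which is the identity in tensor degree $0$. On $E$ the differential is
$\dbar+\nabla^E+B_1+B_2+\dots$, with $B_k$ of tensor degree $k$. Its $(0,1)$-part is an
$A_\infty$-module structure, and as before $[\dbar,\nabla^E]=-\tau B_1^{0,1}$. So the action of
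$\fa$ on $E$ is the Atiyah class, up to sign, with the same normalization as the commutator. \ed

\subsection{Construction of the operations}
From now on we use only the associative structure. In particular, parts (1.)--(3.) of Theorem
\ref{witt-thm} hold for every manifold that has one.

\medskip
\noindent{\it Proof of Theorem \ref{witt-thm}.}
Let $\nu_k$ be the vector field $x\mapsto x^{k+1}$, and set
\[D_k=\pa_{\nu_k},\qquad v_k=-\dv\nu_k.\]

(1.) By associativity $\pa_{\nu_k}\nu_l=(l+1)\nu_{k+l}$, so the Witt relations follow from
\eqref{calc-eq}. A class $u\in H^{1,q}$ is a linear function, and $D_ku=u(x^{k+1})$. Hence
$D_1D_ku=(k+1)D_{k+1}u$, which gives $D_1^ku=k!D_ku$.

(2.) For $\alpha\in H^{n-k,q}$ the polynomial map $\alpha\nu_k$ has degree $n+1$, so it is zero.
Its divergence is $D_k\alpha-v_k\alpha$.

(3.) Left and right multiplication by $x$ commute. Define a linear map
\[t:\C[z,w]\to\bigoplus_pH^{p,p},\qquad t(z^aw^b)=-\Tr(y\mapsto x^ayx^b).\]
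The Leibniz rule gives $D_kt(f)=t(L_kf)$, where $L_k=z^{k+1}\pa_z+w^{k+1}\pa_w$. Put $\delta=z-w$.
By \eqref{sk-eq} and the definition of the divergence,
\[s_k=t(\delta^k),\qquad v_k=t(z^k+z^{k-1}w+\dots+w^k).\]
The formula for $s_2$ is obtained by applying $t$ to $\delta^2=3L_1(z+w)-2(z^2+zw+w^2)$. Next,
\[L_2\delta^k=k\delta^k(z^2+zw+w^2),\qquad L_1^2\delta^k=k\delta^k\bigl(k(z+w)^2+z^2+w^2\bigr).\]
Therefore $((4k+2)L_2-3L_1^2)\delta^k=k(k-1)\delta^{k+2}$, which gives \eqref{rec-eq}.

(4.) By Proposition \ref{assoc-prop}, $\at_E(x)^{k+1}=(\pm1)^k\at_E(x^{k+1})$. Take the trace. \ed

We record two more consequences of associativity. The symmetrized product $c(y,z)=yz+zy$ is a
class in $H^1(X,T\ot\Om^2)$. We call it {\it scalar} if $c(y,z)=\xi(y)z+\xi(z)y$ for some
$\xi\in H^{1,1}$. For $n\ge2$ the scalar classes form a direct summand isomorphic to $H^{1,1}$.

\begin{lem}\label{scalar-lem}
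If $c$ is scalar, then $s_2=(n+1)\xi^2$ and $s_3=\xi^2s_1$.
\end{lem}

\Pf. Let $l$ and $r$ be left and right multiplication by $x$. Write $\xi=\xi(x)$ and
$\pi(y)=\xi(y)x$. Then $l+r=\xi+\pi$ and $\pi^2=\xi\pi$. Since $x^2=\xi x$, we also have
$l^2+r^2=\xi(l+r)$. Hence
\[\ad(x)^2=2(l^2+r^2)-(l+r)^2=\xi^2-\xi\pi.\]
As $\ad(x)\pi=0$, it follows that $\ad(x)^3=\xi^2\ad(x)$. Take traces, using $\Tr\pi=\xi$. \ed

\begin{lem}\label{product-lem}
If $Y\times Z$ has an associative structure and $H^1(Y,\Om^2)=0$, then $Y$ has one.
\end{lem}

\Pf. The restriction of $\fa$ to $Y\times\{z\}$ is $\fa_Y\oplus(T_zZ\ot\OO_Y[-1])$, and $\fa_Y$ is
closed under the bracket. So the component of the product that goes from $\fa_Y\ot\fa_Y$ to the
second summand is symmetric. It lies in $H^1(Y,\Om^2)\ot T_zZ=0$. Thus $\fa_Y$ is a subalgebra. \ed

\section{Pontryagin classes}\label{pont-sec}

\subsection{Operations proportional to $D_0$}

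\begin{prop}\label{pont-prop}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with an associative structure, and let
$\xi\in H^{1,1}$. Assume one of the following:
\begin{itemize}
\item[(a)] $D_1u=\xi u$ for all $u\in H^{1,1}$, and $H^{2,2}$ is spanned by products of elements
of $H^{1,1}$;
\item[(b)] $D_1=\xi D_0$ and $D_2=\xi^2D_0$ on $\bigoplus_pH^{p,p}$.
\end{itemize}
Then \eqref{pont-eq} holds. Furthermore, $s_{k+2}=\xi^2s_k$ whenever $k\ge2$ and $s_k$ lies in the
subring generated by $H^{1,1}$.
\end{prop}

\Pf. Let $A$ be the subring generated by $H^{1,1}$ in case (a), and $A=\bigoplus H^{p,p}$ in case
(b). In case (a) we have $D_2u=\frac12D_1(\xi u)=\xi^2u$ for $u\in H^{1,1}$. So in both cases
$D_j=\xi^jD_0$ on $A$ for $j=1,2$. By the hard Lefschetz theorem, $A$ contains $H^{n-1,n-1}$ and
$H^{n-2,n-2}$. Theorem \ref{witt-thm}(2.) and duality now give $v_j=(n-j)\xi^j$ for $j=1,2$. Hence
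\[s_2=3(n-1)\xi^2-2(n-2)\xi^2=(n+1)\xi^2.\]
If $s_k\in A$, the right side of \eqref{rec-eq} is $((4k+2)k-3k(k+1))\xi^2s_k=k(k-1)\xi^2s_k$. This
proves the second assertion, and by induction $s_{2k}=(n+1)\xi^{2k}$ for all $k\ge1$. The $s_{2k}$
are the power sums of the Pontryagin roots, so this is \eqref{pont-eq}. \ed

\noindent{\it Proof of Theorem \ref{pont-thm}.} By hard Lefschetz, $H^2$ is spanned by a K\"ahler
class $h$ and $H^4$ by $h^2$. So $D_1h=\xi h$ for some $\xi\in\C h$, and Proposition
\ref{pont-prop}(a) applies. \ed

\begin{lem}\label{hilbert-lem}
Let $X$ be a projective manifold with $b_2=1$ that satisfies \eqref{pont-eq}, and let $L$ be an
ample line bundle. Then the $n$ roots of the polynomial $\chi(X,L^k)$ form an arithmetic progression.
\end{lem}

\Pf. Put $h=c_1(L)$, $c_1(X)=\iota h$ and $\xi=ah$. By Riemann--Roch,
\[\chi(X,L^k)=\int_Xe^{(k+\iota/2)h}\Bigl(\frac{ah/2}{\sinh(ah/2)}\Bigr)^{n+1}
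=\frac{\int_Xh^n}{n!}\prod_{j=1}^n\Bigl(k+\frac\iota2+a\bigl(j-\tfrac{n+1}2\bigr)\Bigr).\]
For $a=1$ the second equality is the case of $\P^n$. The general case follows by homogeneity. \ed

\subsection{Subvarieties of projective space}\label{subvar-sec}

\noindent{\it Proof of Corollary \ref{top-cor}, parts (1.) and (2.).}
Rational Pontryagin classes are topological invariants by Novikov's theorem. So it is enough to
show that the listed varieties have $b_4=1$ and violate \eqref{pont-eq}. We have $b_4=1$ by the
Lefschetz hyperplane theorem in (1.), and by Barth's theorem \cite{Barth} in (2.), which gives
$H^i(X,\C)=H^i(\P^{n+c},\C)$ for $i\le n-c$. Suppose that \eqref{pont-eq} holds with
$\xi^2=\lambda h^2$, where $h$ is the hyperplane class.

(1.) Let $d_i\ge2$ be the degrees of the equations. The values of $s_2$ and $s_4$ give
\[(n+1)(1-\lambda)=\sum(d_i^2-1),\qquad (n+1)(1-\lambda^2)=\sum(d_i^4-1).\]
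The first equation gives $\lambda<1$. Their ratio gives $1+\lambda\ge5$, a contradiction.

(2.) The Pontryagin class of the normal bundle is $g(h^2)$, where
\[g(t)=\sum g_jt^j=(1+t)^{n+c+1}(1+\lambda t)^{-n-1}.\]
This bundle has rank $c$ and top Chern class $\deg(X)h^c$. Since $n\ge 2c+4$, we get
$g_c=\deg(X)^2$ and $g_{c+1}=g_{c+2}=0$. The function $(1+t)(1+\lambda t)g'/g$ is a polynomial of
degree $\le1$, so $g_{j+1}$ is a linear combination of $g_j$ and $g_{j-1}$. Hence $g$ is a
polynomial of degree $c$. This forces $\lambda=1$, so $\deg(X)=1$. \ed

\section{Flag varieties}\label{flag-sec}

Varieties of partial flags in a vector space have NC-smooth thickenings \cite[Sec.\ 5]{K1}, and so
do their products \cite[Prop.\ 1.4.7]{K1}. Every $G/P$ is a product of flag varieties of simple
groups, and $H^1(\Om^2)=0$ for each factor. By Proposition \ref{assoc-prop} and Lemma
\ref{product-lem}, Theorem \ref{flag-thm} reduces to the following assertion:
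\begin{itemize}
\item[$(\star)$] {\it if $G$ is simple and not of type $A$, $P$ is a proper parabolic subgroup, and
$X=G/P$ has an associative structure, then $X$ is a projective space.}
\end{itemize}
We keep these assumptions on $G$ and $X$ throughout the section. Assertion $(\star)$ is the
combination of Propositions \ref{general-prop}, \ref{planes-prop}, \ref{quadric-prop} and
\ref{full-prop}.

\subsection{Derivations of the cohomology ring}
Let $\ft$ be a Cartan subalgebra, of dimension $r$, with Weyl group $W$ and positive roots
$\Phi^+$. Let $\fl$ be the Levi subalgebra of $P$, with Weyl group $W_L$, positive roots $\Phi^+_L$,
center $\fz$ and semisimple part $\fl'$. Put $S=\Sym\ft^*$ and $R=S^{W_L}$, which is a polynomial
ring. Let $q=f_1,f_2,\dots,f_r$ be basic invariants of $W$, in order of increasing degree. So $q$ is
the invariant quadratic form and $d=\deg f_r$ is the Coxeter number. By Borel's theorem,
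\[H:=\bigoplus_pH^{p,p}=R/I,\qquad I=(f_1,\dots,f_r),\qquad
s_k=\sum_{\alpha\in\Phi^+\setminus\Phi_L^+}\alpha^k.\]
We write $H_p=H^{p,p}$, and put $J=(f_1,\dots,f_{r-1})$ and $C=R/J$. We use $D_0$ for the Euler
derivation of all these graded rings. For $f\in S^W$, the gradient $\nabla f$ with respect to $q$ is
a derivation of $S$ preserving $R$ and $I$, so it acts on $H$.

We need the following facts from the tables in \cite{Bourbaki}, whose numbering of nodes we follow.
There is no invariant of degree $3$. We have $\deg f_{r-1}\le d-2$, with equality only in the
classical types. In those types the basic invariants are the power sums
$\sigma_{2j}=\sum x_i^{2j}$ with $2j\le d$, together with $\phi=x_1\cdots x_r$ in type $D_r$.

Part (ii) of the next lemma is an instance of the known description of derivations of
quasihomogeneous complete intersections (cf.\ \cite{Kersken}). We give a direct proof.

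\begin{lem}\label{der-lem}
Let $k\in\{1,2\}$ and $n=\dim X$.

\noindent(i) For every derivation $\theta$ of $H$ of degree $k$ there is $f\in S^W_4$ such that
$\theta-\nabla f$ is induced by a derivation of $C$. If $k=1$ or $G$ is exceptional, one can take
$f=0$.

\noindent(ii) The ring $C$ is reduced. If $n\ne d+k$, then every derivation of $C$ of degree $k$ is
$\eta D_0$ for some $\eta\in C_k$.
\end{lem}

\Pf. (i) Lift $\theta$ to a homogeneous derivation of $R$. It preserves $I$. The ideals $I$ and $J$
agree in degrees $<d$, so $\theta(f_i)\in J$ if $\deg f_i+k<d$. It remains to treat the basic
invariants of degree $d-2$, for $k=2$ and classical $G$. Here $I_d=J_d\oplus\C\sigma_d$, and
$\nabla\sigma_4(\sigma_{d-2})=4(d-2)\sigma_d$. Subtracting a multiple of $\nabla\sigma_4$, we arrange
that $\theta(\sigma_{d-2})\in J$. In type $D_4$ there is also the invariant $\phi$ of degree $d-2$.
Modulo $J$ we have $\nabla\phi(\phi)\equiv\sigma_6/3$ and
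$\nabla\phi(\sigma_4)=\nabla\sigma_4(\phi)\equiv0$, so we finish by subtracting a multiple of
$\nabla\phi$.

(ii) The zero set of $f_1,\dots,f_{r-1}$ in $\ft$ is the $W$-orbit of one line, spanned by a regular
eigenvector of a Coxeter element \cite[Sec.\ 3--4]{Springer}. The differentials $df_i$ are
independent at regular points. So the complete intersection $S/JS$ is reduced, and so is its
subring $C$.

Let $K$ be obtained from $C$ by inverting all homogeneous nonzerodivisors. It is a finite product
of Laurent polynomial rings in one variable. Hence a derivation of $C$ of degree $k$ is $\eta D_0$
for some $\eta\in K_k$, and $\eta C_{>0}\subset C$. So the image of $\eta$ lies in the socle of the
local cohomology module $K/C$. Since $C$ is a graded complete intersection, this socle is
concentrated in degree $\sum_{i<r}\deg f_i-\sum_je_j$, where $e_1,\dots,e_r$ are the degrees of the
generators of $R$. We have $\sum(\deg f_i-1)=|\Phi^+|$ and $\sum(e_j-1)=|\Phi_L^+|$, so that degree
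is $n-d$. As $k\ne n-d$, we get $\eta\in C$. \ed

The exceptions in (ii) are easy to list. The variety of isotropic $k$-planes has dimension
$2k(r-k)+k(k+1)/2$ in types $B_r$ and $C_r$, where $d=2r$. In type $D_r$ its dimension is
$2k(r-k)+k(k-1)/2$, and $d=2r-2$. For $G_2$ we have $n\le d$. For $F_4,E_6,E_7,E_8$ we have
$n\ge15,16,27,57$ and $d=12,12,18,30$. It follows that:
\begin{itemize}
\item $n=d+1$ only for the varieties of isotropic $2$-planes in types $B_3$ and $C_3$;
\item $n=d+2$ only for the two-step flag varieties in types $B_3$ and $C_3$, and for the varieties
of maximal isotropic subspaces in types $B_4$, $C_4$ and $D_5$. In all these cases $\fl'$ is simple.
\end{itemize}

\subsection{The general case}
Call $X$ {\it special} if it is the quadric threefold, the full flag variety of $Sp_4$, or the
variety of isotropic $2$-planes for a classical group of rank $r\ge3$.

\begin{lem}\label{general-lem}
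If $X$ is not special, then it satisfies condition (a) or (b) of Proposition \ref{pont-prop}.
\end{lem}

\Pf. By Lemma \ref{der-lem}, $D_1=\xi D_0$ for some $\xi\in H_1$. If $\fl'$ is simple or zero, then
$R_2$ is spanned by $q$ and by products of linear forms, so (a) holds.

Suppose that $\fl'$ has at least two simple factors. The derivation $\theta=D_2-\xi^2D_0$ kills
$H_1$, by Theorem \ref{witt-thm}(1.). By Lemma \ref{der-lem}, $\theta=\nabla f+\eta D_0$ with
$f\in S^W_4$. Since $\nabla(q^2)$ is zero on $H$, we can take $f$ to be harmonic. We claim that
$f=0$. For exceptional $G$ this is part of Lemma \ref{der-lem}, so let $G$ be classical.

If $\dim\fz\ge2$, choose independent $v,v'\in\fz$, and let $u,u'\in H_1$ be the linear forms
corresponding to them under $q$. Let $\rho=u\pa_{v'}-u'\pa_v\in\mathfrak{so}(\ft)$. The equality
$u\theta(u')-u'\theta(u)=0$ says that $\rho f\in I$, so $\rho f\in S^W_4+qS_2$. But $\rho f$ is
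harmonic, so it is the harmonic part of an invariant, and is itself invariant. The $W$-module
$\mathfrak{so}(\ft)=\bigwedge^2\ft$ is irreducible and nontrivial (Steinberg, see
\cite[Ch.\ V, \S2, Ex.\ 3]{Bourbaki}). Averaging $\rho$ over $W$ therefore gives $\rho f=0$. By
irreducibility, all of $\mathfrak{so}(\ft)$ kills $f$. A harmonic quartic invariant under all
rotations is zero.

If $\dim\fz=1$, then $X$ is the variety of isotropic $k$-planes with $k\ge3$, and $G$ is not of type
$D_4$. So $f\equiv b\sigma_4$ modulo $q^2$. For $u=x_1+\dots+x_k$ we have $I_3=\C qu$. Hence
$\theta(u)=0$ implies that $u$ divides $b(x_1^3+\dots+x_k^3)$. Since $k\ge3$, we get $b=0$, and the
claim is proved.

Now $\eta H_1=0$ and $n\ge5$, so $\eta=0$ by hard Lefschetz. Thus (b) holds. \ed

\begin{lem}\label{roots-lem}
Let $P$ be maximal. If $G/P$ satisfies \eqref{pont-eq}, then it is a projective space or the
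quadric threefold. No associative structure is needed here.
\end{lem}

\Pf. Let $\omega$ be the fundamental weight of the node defining $P$, and let $\varrho$ be half the
sum of the positive roots. By Lemma \ref{hilbert-lem} and the Weyl dimension formula, the numbers
\[\langle\varrho,\alpha^\vee\rangle/\langle\omega,\alpha^\vee\rangle,\qquad
\alpha\in\Phi^+\setminus\Phi^+_L,\]
form an arithmetic progression. The sum of the simple coroots in a connected subdiagram with $j$
nodes, containing our node, contributes the number $j$. So $1$ and $2$ occur, and all the numbers
must be distinct.

If our node has two neighbors, or if the Dynkin diagram has a branch point, there are two such
subdiagrams of the same size. This leaves the end nodes of $B_r$, $C_r$, $F_4$ and $G_2$.
\begin{itemize}
\item Node $1$ of $C_r$ gives a projective space.
\item Node $1$ of $B_r$ gives a quadric, with the numbers $1,2,\dots,2r-2$ and $r-\frac12$. They form
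a progression only for $r=2$.
\item Node $r$ of $B_r$, $r\ge3$, gives a flag variety of $D_{r+1}$, which was excluded above.
\item Node $r$ of $C_r$, $r\ge3$, gives the numbers $(i+j)/2$ with $1\le i\le j\le r$. The number $2$
is repeated.
\item For $F_4$, the coroots with coordinates $1111$, $1120$ and $0121$ show that the number $4$ is
repeated for both end nodes.
\item For $G_2$ the numbers are $1,2,\frac52,3,4$ or $1,\frac43,\frac32,\frac53,2$. \qed
\end{itemize}

\begin{prop}\label{general-prop}
Assertion $(\star)$ holds if $X$ is not special.
\end{prop}

\Pf. By Lemma \ref{general-lem} and Proposition \ref{pont-prop}, $X$ satisfies \eqref{pont-eq}. The
equality $s_2=(n+1)\xi^2$ means that
\[(n+1)\xi^2+\sum_{\alpha\in\Phi^+_L}\alpha^2=\lambda q\]
as quadratic forms on $\ft$, for some $\lambda\in\C$. If $\fl'\ne0$, restriction to $\ft\cap\fl'$
shows that $\lambda\ne0$. Restriction to $\fz$ then shows that $\dim\fz=1$, and Lemma
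\ref{roots-lem} applies.

If $\fl'=0$, then $\xi=0$, because $q$ has rank $\ge2$. The ring $H$ is generated by $H_1$, so
$s_5=\xi^2s_3=0$. Let $\alpha$ be a simple root, with reflection $w_\alpha$. The divided difference
$f\mapsto(f-w_\alpha f)/\alpha$ is $S^W$-linear, so it preserves $I$. For odd $k$ it sends
$\sum_{\beta\in\Phi^+}\beta^k$ to $2\alpha^{k-1}$. Hence $\alpha^4\in I_4=S_4^W+qS_2$. For $G_2$ this
says that $q$ divides $\alpha^4$, which is false. For $r\ge3$ choose $\beta\in W\alpha$ with
$\beta\ne\pm\alpha$. Then the irreducible polynomial $q$ divides $\alpha^4-\beta^4$, a nonzero
product of linear forms. This is again false. \ed

\noindent{\it Proof of Corollary \ref{top-cor}, part (3.).}
Let $Y$ be such a manifold and $G/P$ the compact dual. By Matsushima's formula and Hirzebruch
proportionality, $H^*(G/P)$ embeds as a ring in $H^*(Y)$, compatibly with Pontryagin classes. By
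\cite[Thm.\ 8.1]{VZ}, the embedding is onto in degrees below $g$, $m-1$, $8$ and $11$ respectively.
Since $P$ is maximal and $\fl'$ is simple, we get $b_4(Y)=b_4(G/P)=1$. By Lemma \ref{roots-lem},
$G/P$ violates \eqref{pont-eq}, and hence so does $Y$. We conclude as in Section \ref{subvar-sec}.
\ed

\subsection{Isotropic planes}

\begin{prop}\label{planes-prop}
The variety of isotropic $2$-planes for a classical group of rank $r\ge3$ has no associative
structure.
\end{prop}

\Pf. Let $N$ be the dimension of the standard representation. Put $\epsilon=1$ in the orthogonal
case and $\epsilon=0$ in the symplectic case. Let $x=x_1$, $y=x_2$, $h=x+y$ and $e=xy$. If $U$ is the
tautological bundle, then $T$ is an extension of $\bigwedge^2U^*$ or $\Sym^2U^*$ by
$\Hom(U,U^\perp/U)$. So for $k\ge1$
\begin{equation}\label{planes-eq}
s_k=(N-\epsilon2^k)(x^k+y^k)-h^k-(x-y)^k-(y-x)^k.
\end{equation}
The derivation $\theta=\sum x_i^3\pa_i-(x^2-xy+y^2)D_0$ of $H$ satisfies $\theta(h)=0$ and
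$\theta(e)=-e(x-y)^2$. Suppose that there is an associative structure. An identity of degree $j$ in
$H$ can be evaluated at any common zero of the basic invariants of degree $\le j$.

\medskip
\noindent{\it Case 1: $r\ge4$, and $G$ is not of type $D_4$.} By Lemma \ref{der-lem}, $D_1=ahD_0$ and
$D_2=a^2h^2D_0+b\theta+\eta D_0$ for some $a,b\in\C$ and $\eta\in H_2$. From $D_2h=\frac12D_1^2h$ we
get $\eta h=0$, so $\eta=0$. Now \eqref{rec-eq} reads
\[s_4=a^2h^2s_2+5b\,\theta(s_2).\]
On the zero set of $\sigma_2$ and $\sigma_4$ the coordinates $(x,y)$ take all values. Evaluate at
$(1,0)$ and at $(\frac12,\frac12)$, where $\theta(s_2)$ vanishes. This gives
\[N-16\epsilon-3=a^2(N-4\epsilon-3),\qquad N-16\epsilon-8=4a^2(N-4\epsilon-2).\]
For $\epsilon=0$ these equations force $N=0$. For $\epsilon=1$ they give $N^2-23N+96=0$, which has no
integer roots.

\medskip
\noindent{\it Case 2: type $D_4$.} Again $D_1=ahD_0$, so $D_2h=a^2h^3$. Here $s_2=h^2$, so
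\eqref{rec-eq} gives $s_4=a^2h^4$. Let $\zeta$ be a primitive cube root of unity. The points
$(1,0,\zeta,\zeta^2)$ and $(1,-\zeta,\zeta^2,0)$ are common zeros of $\sigma_2$, $\sigma_4$ and $\phi$.
By \eqref{planes-eq}, the values of $s_4/h^4$ at these points are $-11$ and $-\frac13$, a
contradiction.

\medskip
\noindent{\it Case 3: $r=3$.} Now $C=\C[h,e]/((h^2-e)(h^2-3e))$, which agrees with $H$ in degrees
$\le5$. Its spectrum consists of two lines, each with the coordinate $h$. By Lemma
\ref{der-lem}(i), there is $b\in\C$ such that $D_1$ and $D_2-b\theta$ come from derivations of $C$.
On either line they act as $ahD_0$ and $a'h^2D_0$, with constants depending on the line. The relation
$D_2h=\frac12D_1^2h$ gives $a'=a^2$. So on each line \eqref{rec-eq} reads
\[s_4=a^2h^2s_2+5b\,\theta(s_2),\qquad s_5=a^2h^2s_3+\tfrac73b\,\theta(s_3).\]
Eliminating $a$, we get
\[s_3s_4-s_2s_5=b\bigl(5s_3\theta(s_2)-\tfrac73s_2\theta(s_3)\bigr).\]
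We evaluate this at the point $h=1$ of each line, using \eqref{planes-eq}, and solve for $b$:
\[\begin{array}{cc|cccccc|c}
(N,\epsilon)&e&s_2&s_3&s_4&s_5&\theta(s_2)&\theta(s_3)&b\\ \hline
(6,0)&1&-1&-13&-25&5&-12&-54&55/109\\
(6,0)&1/3&5/3&-1&-17/9&-5/3&-4/9&-2&7/15\\ \hline
(7,1)&1&2&1&-10&-26&6&9&-7/2\\
(7,1)&1/3&2/3&-1&-2/9&16/9&2/9&1/3&13/22
\end{array}\]
In both cases the two lines give different values of $b$, a contradiction. \ed

\subsection{Two flag varieties of $Sp_4$}
In the two remaining cases we show that the symmetrized product $c$ must be scalar, and apply Lemma
\ref{scalar-lem}.

\begin{prop}\label{quadric-prop}
The quadric threefold has no associative structure.
\end{prop}

\Pf. Here $s_k=(5-2^k)h^k$, with $h$ the hyperplane class. If $c$ were scalar, Lemma
\ref{scalar-lem} would give $\xi^2=h^2/4$ and $s_3=\frac34h^3$, whereas $s_3=-3h^3$. It remains to
show that $c$ is scalar.

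The bundle $\EE=T(-1)$ is orthogonal of rank $3$ with trivial determinant, so it has a cross product.
Let $\EE_j$ be the traceless part of $\Sym^j\EE$, and let $V$ be the standard representation of
$SO_5$. The bundle $\EE_j(-k)$ has highest weight $(-k,j)$, and $\varrho=(\frac32,\frac12)$. Bott's
theorem \cite{Bott} gives
\[H^1(\EE_2(-1))=V,\qquad H^1(\EE_2(-2))=0,\qquad H^2(\EE_3(-2))=\Sym^2_0V,\]
where $\Sym^2_0$ denotes the traceless part. We have $T\ot\Om^2=\OO(-1)\oplus\Om^1\oplus\EE_2(-1)$.
So $c$ is the sum of a scalar class and a class $\nu\in V$. Viewing $\nu$ as a symmetric operator, it
acts by $(y,z)\mapsto\nu(y\times z)$.

The morphism $B(y,z,u)=c(c(y,z),u)$ is a class in $H^2(\EE^{\ot3}(-2))$. Let $\beta\in\Sym_0^2V$ be
its component in the unique summand $\EE_3(-2)$. Associativity gives
\[B(y,z,u)-B(u,z,y)=[z,[y,u]].\]
The left side determines $B$ up to a totally symmetric morphism, that is, up to the summand
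$T\ot\Om^3=\EE(-2)$. The right side is $SO_5$-invariant. Hence $\beta$ is invariant, so $\beta=0$. On
the other hand, $\beta$ is an equivariant quadratic function of $c\in\C\oplus V$. So it is a constant
multiple of the traceless square of $\nu$. If the constant is nonzero, then $\nu=0$ and we are done.

To check this, take for $c$ a non-isotropic vector $\nu\in V$, and restrict to the corresponding
hyperplane section $Y=\P^1\times\P^1$. There $\EE=\OO(1,-1)\oplus\OO\oplus\OO(-1,1)$. Choose local
generators $e_+,e_0,e_-$ of the summands with $(e_+,e_-)=(e_0,e_0)=1$. The class $\nu|_Y$ is nonzero,
since $H^1(\EE_2(-2))=0$. It is $SO_4$-invariant, so it lies in
$H^1(\OO(0,-2))\oplus H^1(\OO(-2,0))$. These two summands of $\EE_2(-1)|_Y$ are spanned by the
operators
\[\nu_\pm(w)=(e_\pm,w)e_0+(e_0,w)e_\pm.\]
The stabilizer of the line $\C\nu$ interchanges the two rulings of $Y$. So both components of
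$\nu|_Y$ are nonzero, and their cup product in $H^2(\OO(-2,-2))$ is nonzero.

The $\EE_3$-component of $B$ is obtained by setting $y\times z=u=w$ and pairing with $w$, for isotropic
$w$. So $\beta|_Y$ is this cup product times $\pm2\det(\nu_+w,\nu_-w,w)$. (The two cross terms add,
because the determinant and the cup product are both skew.) For $w=w_+e_++w_0e_0+w_-e_-$ with
$w_0^2+2w_+w_-=0$, the determinant is $2w_+w_0w_--w_0^3=-2w_0^3$. Hence $\beta\ne0$. \ed

\begin{prop}\label{full-prop}
The full flag variety of $Sp_4$ has no associative structure.
\end{prop}

\Pf. Here $s_2=0$, and $s_3\neq0$ because its divided difference $2\alpha^2$ is not a multiple of $q$.
By Lemma \ref{scalar-lem}, $c$ cannot be scalar. Since $\dim H^{1,1}=2$, it suffices to prove that
$\dim H^1(X,T\ot\Om^2)\le2$.

Let $\alpha$ be the long simple root and $\beta$ the short one. Let $B$ be the negative Borel
subgroup, and let $A$ and $Z$ be root vectors of weights $-\alpha$ and $-\beta$. The fiber of $T$ has a
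basis $e_1,e_2,e_3,e_4$ of weights $\alpha,\beta,\alpha+\beta,\alpha+2\beta$. We scale it so that
\[Ze_4=e_3,\qquad Ze_3=e_1,\qquad Ae_3=e_2;\]
all other values of $A$ and $Z$ on the basis are zero. Let $M$ be the fiber of $T\ot\Om^2$, with the
basis $[i|jk]=e_i\ot e_j^*\wedge e_k^*$.

The multiplicity of the irreducible module $V_\lambda$ in $H^1(X,T\ot\Om^2)$ is the dimension of
\[\Ext^1_B(V_\lambda,M)=\Hom_{\mathfrak b}(K_\lambda,M)/\operatorname{im}M_\lambda\]
(see \cite{Bott}). Here $K_\lambda$ is the kernel of the map from the Verma module onto $V_\lambda$. It
is generated by two vectors, of weights $\lambda-(\langle\lambda,\alpha^\vee\rangle+1)\alpha$ and
$\lambda-(\langle\lambda,\beta^\vee\rangle+1)\beta$. In every weight of $M$ the coefficient of $\alpha$
is $\le0$ and that of $\beta$ is $\le1$. So the only dominant weights that can contribute are
$\lambda=\alpha+\beta$ and $\lambda=0$.

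For $\lambda=\alpha+\beta$ the generators are $A^2$ and $Z$ applied to the highest vector. Their images
lie in $M_{\beta-\alpha}=\C[4|13]$ and $M_\alpha=0$. The Serre relation $A^2Z-2AZA+ZA^2=0$ implies
$A^3Z+(2ZA-3AZ)A^2=0$. Since $(2ZA-3AZ)[4|13]=-3[2|13]\ne0$, we get
$\Hom_{\mathfrak b}(K_\lambda,M)=0$.

For $\lambda=0$ a homomorphism is given by the images $m$ and $m'$ of $A$ and $Z$, where
\[m\in M_{-\alpha}=\langle[2|12],[3|13],[4|14]\rangle,\qquad
m'\in M_{-\beta}=\langle[1|12],[3|23],[4|24]\rangle.\]
The two Serre relations impose the conditions
\[(ZA-2AZ)m+A^2m'=0,\qquad Z^3m+(-3Z^2A+3ZAZ-AZ^2)m'=0.\]
They are independent, because
\[(ZA-2AZ)[4|14]=-2[2|14],\qquad A^2[1|12]=0,\]
\[(-3Z^2A+3ZAZ-AZ^2)[1|12]=2[1|34].\]
So $\dim\Hom_{\mathfrak b}(K_0,M)\le4$. Finally, $M_0=\langle[3|12],[4|23]\rangle$ embeds in this space,
since $A[3|12]\ne0$, $A[4|23]=0$ and $Z[4|23]\ne0$. Hence the trivial module has multiplicity at most
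$2$. \ed

This completes the proof of $(\star)$, and with it the proof of Theorem \ref{flag-thm}.

\begin{thebibliography}{99}
\bibitem{Atiyah} M.~F.~Atiyah, {\it Complex analytic connections in fibre bundles},
Trans. Amer. Math. Soc. 85 (1957).
\bibitem{Barth} W.~Barth, {\it Transplanting cohomology classes in complex-projective space},
Amer. J. Math. 92 (1970).
\bibitem{Bojko} A.~Bojko, {\it Universal Virasoro constraints for quivers with relations},
arXiv:2310.18311.
\bibitem{BLM} A.~Bojko, W.~Lim, M.~Moreira, {\it Virasoro constraints for moduli of sheaves and
vertex algebras}, Invent. Math. 236 (2024).
\bibitem{Bott} R.~Bott, {\it Homogeneous vector bundles}, Ann. of Math. 66 (1957).
\bibitem{Bourbaki} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie}, Ch. IV--VI, Hermann, 1968.
\bibitem{DP} B.~Dyer, A.~Polishchuk, {\it NC-smooth algebroid thickenings for families of vector
bundles and quiver representations}, Compos. Math. 155 (2019).
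\bibitem{K1} M.~Kapranov, {\it Noncommutative geometry based on commutator expansions},
J. Reine Angew. Math. 505 (1998).
\bibitem{K2} M.~Kapranov, {\it Rozansky--Witten invariants via Atiyah classes},
Compos. Math. 115 (1999).
\bibitem{Kersken} M.~Kersken, {\it Regul\"are Differentialformen}, Manuscripta Math. 46 (1984).
\bibitem{LM} W.~Lim, M.~Moreira, {\it Virasoro constraints and representations for quiver moduli
spaces}, arXiv:2403.13982.
\bibitem{MOOP} M.~Moreira, A.~Oblomkov, A.~Okounkov, R.~Pandharipande, {\it Virasoro constraints for
stable pairs on toric threefolds}, Forum Math. Pi 10 (2022).
\bibitem{PT} A.~Polishchuk, J.~Tu, {\it DG-resolutions of NC-smooth thickenings and NC-Fourier-Mukai
transforms}, arXiv:1308.4244.
\bibitem{Springer} T.~A.~Springer, {\it Regular elements of finite reflection groups},
Invent. Math. 25 (1974).
\bibitem{VZ} D.~Vogan, G.~Zuckerman, {\it Unitary representations with non-zero cohomology},
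Compos. Math. 53 (1984).
\end{thebibliography}
\end{document}
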